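\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\MM{\mathcal M_0}
\newcommand{\Err}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The mass spectrum of the quasilinear Liouville equation]{Existence and mass spectrum for the quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop an existence theory, without symmetry assumptions, for the $n$-Liouville equation on complete manifolds with nonnegative Ricci curvature and asymptotic volume ratio $\theta\in(0,1)$. The mass of any solution is known to exceed $\theta\MM$, where $\MM$ is the mass of a Euclidean bubble. Under a mild condition on the volume of distant balls, we prove that every mass in an explicit interval with left endpoint $\theta\MM$ is attained. For bounded curvature the interval is $(\theta\MM,\MM)$, and this is optimal. If in addition the homology is finitely generated and nontrivial, then every mass larger than $\theta\MM$ which is not a multiple of $\MM$ is attained. Up to a discrete set, this determines all possible masses on every nonflat Ricci-flat four-manifold with Euclidean volume growth. We also show that a manifold with nonnegative sectional curvature carries a solution with a logarithmic lower bound if and only if it has Euclidean volume growth.
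\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J92, 35A15, 58J05, 53C21.}

\section{Introduction}

Solutions of the \emph{Liouville equation} $-\Delta u=e^u$ in $\RR^2$ describe conformal metrics of constant positive curvature. By a theorem of Chen--Li \cite{ChenLi}, those with $e^u\in L^1$ all come from the round sphere, so that $\int e^u$ takes the single value $8\pi$. On a Riemannian manifold $(M^n,g)$, $n\ge2$, the corresponding problem is the \emph{$n$-Liouville equation}
\begin{equation}\label{eq}
-\Delta_n u=e^u\quad\text{in }M,\qquad \Delta_nu=\operatorname{div}(|\nabla u|^{n-2}\nabla u).
\end{equation}
Solutions are weak solutions in $W^{1,n}_{loc}\cap L^\infty_{loc}$; they are of class $C^{1,\alpha}_{loc}$ by \cite{DiB,Tol}. We call $\int_Me^u$ the \emph{mass} of $u$, and we define the \emph{mass spectrum}
$$
\mathcal S(M):=\Big\{\int_Me^u\,dV_g\ :\ u\text{ solves \eqref{eq}},\ e^u\in L^1(M)\Big\}.
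$$
Let $\omega_n$ be the volume of the Euclidean unit ball, and put
$$
\sigma:=n\omega_n,\qquad \beta_0:=\frac{n^2}{n-1},\qquad \MM:=\sigma\beta_0^{n-1}.
$$
Esposito \cite{Esp} proved that the finite-mass solutions in $\RR^n$ are the translations and dilations of the bubble $\log(n\beta_0^{n-1})-n\log(1+|x|^{\frac n{n-1}})$. Thus $\mathcal S(\RR^n)=\{\MM\}$.

Suppose now that $M$ is complete, connected and noncompact, with $\operatorname{Ric}\ge0$. We write $r$ for the distance from a fixed point $o$, $|E|$ for the volume of a set, and
$$
\Theta(x,L):=\frac{|B_L(x)|}{\omega_nL^n},\qquad \theta:=\lim_{L\to\infty}\Theta(x,L).
$$
By the Bishop--Gromov theorem, $\Theta$ is nonincreasing in $L$ and takes values in $[\theta,1]$, and $\theta=1$ only for $\RR^n$. Equation \eqref{eq} has been studied in this setting in \cite{CaiLai,CM,CFG,CFP,Ou} for $n=2$, and by Sun--Wang \cite{SW}, Catino--Monticelli--Roncoroni \cite{CMR} and Cai \cite{Cai} in all dimensions. The outcome of these works is the following.
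\begin{itemize}
\item A solution with $u\ge-\beta_0\log r+o(\log r)$ exists only on $\RR^n$ (\cite[Theorems 1.1 and 1.3]{CMR}, and \cite{Cai} in this form).
\item A solution with $u\ge-\beta\log r$ at infinity, for some $\beta$, exists only if $\theta>0$ (\cite[Proposition 1.2]{CMR}).
\item If $0<\theta<1$, then (\cite[Lemma 4.1 and proof of Theorem 1.3]{CMR})
\begin{equation}\label{lower}
\mathcal S(M)\subset(\theta\MM,+\infty).
\end{equation}
\end{itemize}
These are all obstructions. They leave open whether a given nonflat manifold carries any solution, and which masses occur. For $n=2$ uniformization reduces this question to a prescribed curvature problem in the plane, for which there is a classical existence theory \cite{CK,McO}. For $n\ge3$ no such reduction is available. To our knowledge, the only solutions previously known on nonflat manifolds with $\operatorname{Ric}\geq0$ are obtained from ordinary differential equations on products and rotationally symmetric models, as in \cite{Cai,CMR}.

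Here we prove existence on general manifolds. We use the following condition:
\begin{equation}\label{H}\tag{H}
\text{there is $\varepsilon>0$ such that }\ \Theta\big(x,r(x)^\varepsilon\big)\ge\theta+\varepsilon\ \text{ outside a compact set.}
\end{equation}
It asks that distant balls, whose radius is an arbitrarily small power of their distance from $o$, have a larger volume ratio than $M$ itself. We also set
$$
\theta_0:=\lim_{L\to0}\,\inf_{x\in M}\Theta(x,L).
$$
Our first main result is the following.

\begin{theorem}\label{teo1}
Let $(M^n,g)$, $n\ge2$, be a complete, connected Riemannian manifold with nonnegative Ricci curvature and $\theta>0$. Assume that $M=\RR^l\times N$ for some $l\ge0$, where $N$ satisfies \eqref{H}. Then $\theta_0>\theta$, and for every
$$
\rho\in(\theta\MM,\theta_0\MM)
$$
there is a solution of \eqref{eq} such that
\begin{equation}\label{decay}
\int_Me^u\,dV_g=\rho,\qquad \lim_{r(x)\to\infty}\frac{u(x)}{\log r(x)}=-\Big(\frac{\rho}{\theta\sigma}\Big)^{\frac1{n-1}}.
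\end{equation}
\end{theorem}

The assumption holds for large classes of manifolds.

\begin{proposition}\label{prop_H}
Let $M$ be complete and connected, with $\operatorname{Ric}\ge0$ and $0<\theta<1$.
\begin{itemize}
\item[(a)] If no tangent cone at infinity contains a line, then \eqref{H} holds.
\item[(b)] If $|\mathrm{Rm}|=O(r^{-\tau})$ for some $\tau>0$, then \eqref{H} holds.
\item[(c)] If $\operatorname{Sec}\ge0$, then $M=\RR^l\times N$, where $N$ satisfies \eqref{H}.
\end{itemize}
Moreover, $\theta_0=1$ if the curvature is bounded.
\end{proposition}

As $\rho\downarrow\theta\MM$, the decay rate in \eqref{decay} tends to $\beta_0$. In \cite{CMR} the optimality of $\beta_0$ is shown by choosing a suitable manifold. Theorem \ref{teo1} shows that $\beta_0$, as well as the lower bound in \eqref{lower}, is optimal on \emph{each} manifold to which it applies. Under nonnegative sectional curvature we obtain a converse of \cite[Proposition 1.2]{CMR}.

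\begin{corollary}\label{cor1}
Let $M^n$, $n\geq2$, be complete, connected and noncompact, with $\operatorname{Sec}\ge0$. Then \eqref{eq} has a solution satisfying $u\ge-\beta\log r$ at infinity, for some $\beta>0$, if and only if $\theta>0$. In this case the infimum of such $\beta$ is $\beta_0$, and either $M=\RR^n$ or $\mathcal S(M)$ contains an open interval with left endpoint $\theta\MM$.
\end{corollary}

On the models of \cite{CMR} the mass spectrum is exactly $(\theta\MM,\MM)$; see Example \ref{ex}. One might therefore expect $\MM$ to be a universal upper bound, in the spirit of Bishop's inequality. Our second main result shows that topology produces solutions of arbitrarily large mass. We consider the condition
\begin{equation}\label{T}\tag{T}
H_j(M;\mathbb Z_p)\neq0\ \text{ for some $j\ge1$ and some prime $p$, with $p=2$ or $j$ odd.}
\end{equation}
By the universal coefficient theorem, \eqref{T} holds whenever the integral homology of $M$ is finitely generated and differs from that of a point.

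\begin{theorem}\label{teo2}
Let $(M^n,g)$ be a complete, connected Riemannian manifold with bounded curvature, nonnegative Ricci curvature and $\theta>0$. If \eqref{H} and \eqref{T} hold, then
$$
(\theta\MM,+\infty)\setminus\MM\mathbb N\ \subset\ \mathcal S(M)\ \subset\ (\theta\MM,+\infty).
$$
For each $\rho$ in the set on the left there is a solution satisfying \eqref{decay}.
\end{theorem}

This applies, for instance, to every asymptotically conical manifold with $\operatorname{Ric}\ge0$ and nontrivial homology. In the Ricci-flat four-dimensional case all the additional hypotheses are automatic.

\begin{corollary}\label{cor2}
Let $M^4$ be a complete, connected Ricci-flat manifold with $\theta>0$. Then either $M=\RR^4$ and $\mathcal S(M)=\{\MM\}$, or $\mathcal S(M)$ coincides with $(\theta\MM,+\infty)$ up to a subset of $\MM\mathbb N$.
\end{corollary}

We do not decide whether the multiples of $\MM$ belong to $\mathcal S(M)$ in Theorem \ref{teo2}. Nor do we treat the case $\theta=0$, or the manifolds with $\theta>0$ which violate the assumption of Theorem \ref{teo1}.

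The proofs are variational. The solutions have infinite $n$-energy, so we renormalize the energy by means of an $n$-harmonic potential of the end of $M$. A renormalization of this type appears in the Euclidean Onofri inequality of del Pino--Dolbeault \cite{dPD}. The main difficulty is that mass can escape to infinity at any scale, in regions where the curvature is not controlled. At leading order, the cost of moving the mass to distance $R$ can be cancelled exactly by the gain from concentrating it there. The key estimate, Proposition \ref{prop_key}, uses the sharp isoperimetric inequality \cite{BaKr,Bre} to show that the gain never exceeds the cost at this order, and uses \eqref{H} to leave a positive multiple of $\log R$. A gap in the volume ratio at infinity, and its relation with cones that contain no line, were exploited for the isoperimetric problem by Antonelli--Bru\`e--Fogagnolo--Pozzetta \cite{ABFP}.

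Since the key estimate holds for every mass above $\theta\MM$, it reduces the loss of compactness to bubbling at small scales. For Theorem \ref{teo2} we then adapt the min-max scheme over barycenters of Djadli--Malchiodi \cite{DM} (see also \cite{DJLW}), Struwe's monotonicity trick \cite{Str}, and the quantization argument of Li--Shafrir \cite{LS}. For the $n$-Laplacian on bounded Euclidean domains, existence and quantization were obtained by Esposito--Morlando \cite{EM} and Esposito--Lucia \cite{EL}.

Section \ref{sec2} contains isoperimetric estimates and the construction of the potential. In Section \ref{sec3} we prove Theorem \ref{teo1}, Proposition \ref{prop_H} and Corollary \ref{cor1}, and we discuss sharpness. Theorem \ref{teo2} and Corollary \ref{cor2} are proved in Section \ref{sec4}, using a topological lemma from Appendix \ref{app}.

\section{Preliminary estimates}\label{sec2}

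In this section $M=\RR^l\times N$ is as in Theorem \ref{teo1}. We take $o\in\{0\}\times N$ and write $B_R=B_R(o)$. A set or a function is \emph{invariant} if it is preserved by the isometry $(\xi,y)\mapsto(-\xi,y)$; for $l=0$ this is no restriction. Integrals are taken with respect to $dV_g$, and $v_B$ is the average of $v$ on $B$.

We recall some standard facts. For every ball $B$ of radius $L$ and every $q\ge1$, the Poincar\'e and Trudinger inequalities \cite{HK} give $\fint_B|v-v_B|\le CL\fint_B|\nabla v|$ and
\begin{equation}\label{PT}
\Big(\fint_B|v-v_B|^q\Big)^{\frac1q}\le C_q\|\nabla v\|_{L^n(B)},\qquad
\log\fint_Be^{|v-v_B|}\le C+C\|\nabla v\|^n_{L^n(B)}.
\end{equation}
In the first of these, $v_B$ can be omitted if $v$ vanishes on half of $B$. If $-\Delta_nz\le F$ in $B=B_L(x)$, Moser iteration \cite{Ser} yields
\begin{equation}\label{moser}
\sup_{B_{L/2}(x)}z_+\le C\Big(\fint_Bz_+^{1/2}\Big)^2+C\Big(L^{2n}\fint_BF^2\Big)^{\frac1{2n-2}}.
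\end{equation}
The constants depend only on $n$ and $\theta$ (and on $q$). If $z$ is continuous and $-\Delta_nz=F\ge0$ in $M$, the capacitary estimate \cite[Lemma 4.2]{CMR}, with a logarithmic cut-off, gives for $0<a<b$
\begin{equation}\label{cap}
\int_{B_a(x)}F\le\Big(\sup_{B_a(x)}z-\inf_{B_b(x)}z\Big)^{n-1}\Big(\log\frac ba\Big)^{-n}\int_{B_b(x)\setminus B_a(x)}d(x,\cdot)^{-n}.
\end{equation}
By Bishop's inequality the last integral is at most $\sigma\log(b/a)$.

We say that a set $E$ has property $(P_\vartheta)$ if its perimeter satisfies
$$
P(E)\ge n(\vartheta\omega_n)^{\frac1n}|E|^{\frac{n-1}n}.
$$
By \cite{BaKr,Bre}, every bounded set has $(P_\theta)$. The following local version uses the Brunn--Minkowski argument of \cite{BaKr}.

\begin{lemma}\label{lem_small}
Given $0<\vartheta'<\vartheta\le1$ there is $\delta>0$ with the following property. If $\Theta(x,L)\ge\vartheta$ for all $x$ in a set $U$, then every bounded $E\subset U$ with $|E|\le\delta L^n$ has $(P_{\vartheta'})$.
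\end{lemma}

\begin{proof}
Let $d=\tau L$ with $\tau$ small, let $x\in U$, and let $G\Subset B_d(x)$ be smooth. The points at time $t$ of minimizing geodesics $[0,1]\to M$ from $G$ to $B_L(x)$ lie in the $t(L+d)$-neighbourhood of $G$. By the Brunn--Minkowski inequality \cite{CMS}, the $n$-th root of the volume of this neighbourhood is at least $(1-t)|G|^{1/n}+t|B_L(x)|^{1/n}$. Differentiating at $t=0$ we get
$$
P(G)\ge S|G|^{\frac{n-1}n},\qquad S:=n\omega_n^{1/n}\,\frac{\vartheta^{1/n}-\tau}{1+\tau}.
$$
By the coarea formula, $S\|z\|_{n/(n-1)}\le|Dz|(M)$ for all $BV$ functions $z$ compactly supported in $B_d(x)$. Take a Lipschitz partition of unity $\{\chi_i\}$ near $\overline U$, subordinate to balls $B_d(x_i)$ with $x_i\in U$, such that $\sum|\nabla\chi_i|\le C(n)/d$. Then
\begin{equation}\label{partition}
S|E|^{\frac{n-1}n}\le S\sum_i\|\chi_i\mathbf 1_E\|_{\frac n{n-1}}\le P(E)+\frac Cd|E|\le P(E)+\frac{C\delta^{1/n}}\tau|E|^{\frac{n-1}n}.
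\end{equation}
It suffices to choose first $\tau$ and then $\delta$ small.
\end{proof}

\begin{lemma}\label{lem_ann}
We have $\theta_0>\theta$. Moreover, there are $\theta_1>\theta$, $\varepsilon>0$ and $R_0>1$ such that, for $R\ge R_0$, every invariant set $E\subset B_{2R}\setminus B_{R/4}$ with $|E|\le R^\varepsilon$ has $(P_{\theta_1})$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\Theta((\xi,y),L)$ is a weighted average of the ratios $\Theta_N(y,L')$ with $L'\le L$. Hence it is at least $\Theta_N(y,L)$, and $M$ and $N$ have the same $\theta$. With $\varepsilon$ as in \eqref{H} for $N$, it follows that $\theta_0\ge\theta+\varepsilon$.

There are $c>0$ and invariant functions $\chi_0,\dots,\chi_l\ge0$, with $|\nabla\chi_i|\le C/R$ and sum $1$ on the closed annulus, such that $\chi_0$ is supported in $\{r_N(y)\ge cR\}$ and $\chi_i$ in $\{|\xi_i|\ge cR\}$ for $i\ge1$. For large $R$, Lemma \ref{lem_small} with $L=(cR)^\varepsilon$ shows that the superlevel sets of $\chi_0\mathbf 1_E$ have $(P_{\theta+\varepsilon/2})$. For $i\ge1$, the superlevel sets of $\chi_i\mathbf 1_E$ consist of two separated congruent pieces, each having $(P_\theta)$, so they have $(P_{2\theta})$. Summing as in \eqref{partition} produces an error $C|E|/R=o(1)|E|^{(n-1)/n}$. Thus any $\theta_1\in(\theta,\min\{\theta+\varepsilon/2,2\theta\})$ works.
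\end{proof}

\begin{lemma}\label{lem_iso}
Let $w\ge0$ be Lipschitz with compact support, and let $V(t)=|\{w>t\}|$. Assume that $\{w>t\}$ has $(P_{\vartheta(V(t))})$ for a.e.\ $t>0$, where $\vartheta(\cdot)$ is a positive step function. Then, for $\lambda>0$ and $t>0$ with $V(t)>0$,
\begin{equation}\label{isocap}
t\le\frac1{n\lambda}\int_{\{w<t\}}|\nabla w|^n+\int_{V(t)}^{V(0)}\Big(\frac{\lambda}{\vartheta(z)\MM}\Big)^{\frac1{n-1}}\frac{dz}z.
\end{equation}
If $\vartheta$ is constant and $\lambda<\vartheta\MM$, then, with $C=C(n,\lambda,\vartheta)$,
\begin{equation}\label{MT}
\int_{\{w>0\}}e^w\le C\,V(0)\exp\Big(\frac1{n\lambda}\int_M|\nabla w|^n\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_{\{w=t\}}|\nabla w|^{n-1}$. By the coarea formula and H\"older's inequality, for a.e.\ $t$ with $V(t)>0$,
$$
n(\vartheta\sigma)^{\frac1{n-1}}V\le P(\{w>t\})^{\frac n{n-1}}\le\Phi^{\frac1{n-1}}(-V').
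$$
Young's inequality then gives
$$
1\le\frac{\Phi}{n\lambda}+\Big(\frac\lambda{\vartheta\MM}\Big)^{\frac1{n-1}}\frac{-V'}V,
$$
and \eqref{isocap} follows by integration. In the second case, let $\kappa=(\lambda/\vartheta\MM)^{1/(n-1)}<1$ and let $A$ be the exponent in \eqref{MT}. Then $V(t)\le V(0)\min\{1,e^{-(t-A)/\kappa}\}$, and the layer-cake formula gives \eqref{MT}.
\end{proof}

\begin{lemma}\label{lem_har}
Let $z$ be a continuous solution of $-\Delta_nz=F\ge0$ in $B_{2L}(x_0)$ such that
\begin{equation}\label{Q}
\int_{\{a<z<a+t\}}|\nabla z|^n\le At\qquad\text{for all }a\in\RR,\ t>0.
\end{equation}
If $d(x,x_0)\le L$ and $F\le AL^{-n}$ in $B_{L/8}(x)$, then $z(x)\le\inf_{B_L(x_0)}z+C(n,\theta,A)$.
\end{lemma}

\begin{proof}
Let $m$ be a median of $z$ on $B=B_{2L}(x_0)$. Applying \eqref{PT} with $q=n$ to $\min\{(z-m)_\pm,t\}$ we get $|B\cap\{|z-m|>t\}|\le CAt^{1-n}|B|$. Hence $\fint_B|z-m|^{1/2}\le C$. Now apply \eqref{moser} to $m-z$ in $B$, with zero right-hand side, and to $z-m$ in $B_{L/8}(x)$.
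\end{proof}

Fix an invariant $f\in C_c^\infty(B_1)$ with $f\ge0$ and $\int f=1$, and put $c_\vartheta:=(\vartheta\sigma)^{-1/(n-1)}$.

\begin{lemma}\label{lem_h}
There is an invariant $h\in C^1(M)$ such that $\Delta_nh=f$, $\int fh=0$, and
$$
|\nabla h|\le\frac C{1+r},\qquad h=(c_\theta+o(1))\log r\quad\text{as }r\to\infty.
$$
\end{lemma}

\begin{proof}
Let $g_j\in W^{1,n}_0(B_j)$ solve $-\Delta_ng_j=f$. It is nonnegative, and invariant by uniqueness. Testing with truncations of $g_j$ gives \eqref{Q} with $A=1$. Put $h_j=\int fg_j-g_j$. By Lemma \ref{lem_har}, for $1\le R\le j/2$,
\begin{equation}\label{osc}
h_j\ge\max_{\overline B_R}h_j-C\quad\text{on }\overline B_R\setminus B_{R/4},\ \text{ and on all of }\overline B_R\text{ if }R\le8.
\end{equation}
Thus the $h_j$ are locally uniformly bounded, and a subsequence converges in $C^1_{loc}$ to a function $h$ with $\Delta_nh=f$, which still satisfies \eqref{Q} and \eqref{osc}. If $r(x)\geq2$, then $h$ is $n$-harmonic in $B_{r(x)/2}(x)$, with oscillation at most $C$. The estimate $|\nabla\log z|\le C/L$ at the centre of a ball of radius $L$, valid for positive $n$-harmonic functions $z$ by \cite{WZ}, gives the gradient bound.

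Let $m(R)=\max_{\overline B_R}h$. Since $\int_{B_R\setminus B_1}r^{-n}=(\theta\sigma+o(1))\log R$, inequality \eqref{cap} for $-h$ gives $m(R)\ge(c_\theta-o(1))\log R$. By \eqref{osc}, $m(r)-C\le h\le m(r)$, so that $\{h<T\}\subset B_R$ for $T=m(R)-C$. Apply \eqref{isocap} to $w=(T-h)_+$, with $\vartheta=\theta$, $\lambda=1$ and $t=T-m(1)-1$. Using \eqref{Q} we find
$$
t\le\frac tn+\frac{c_\theta}{\beta_0}\log\frac{|B_R|}{|B_1|}.
$$
Hence $m(R)\le c_\theta\log R+C$.
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec3}

Let $X_0$ be the space of invariant Lipschitz functions which are constant outside a compact set, modulo constants. Let $X$ be its completion for the norm
$$
\|v\|=\|\nabla v\|_{L^n}+\big\||\nabla h|^{\frac{n-2}2}\nabla v\big\|_{L^2}.
$$
This is a reflexive Banach space. Its elements are represented by functions $v\in W^{1,n}_{loc}(M)$ with $\int fv=0$. We define
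$$
D(v):=\int_Mb(\nabla v),\qquad b(\zeta):=\frac1n|\zeta-\nabla h|^n-\frac1n|\nabla h|^n+|\nabla h|^{n-2}\langle\nabla h,\zeta\rangle.
$$
The function $b$ is convex and comparable to $|\zeta|^n+|\nabla h|^{n-2}|\zeta|^2$, and its Hessian is bounded by $C(|\zeta|+|\nabla h|)^{n-2}$. Hence $D$ is convex and of class $C^1$ on $X$, and a set is bounded in $X$ if and only if $D$ is bounded on it.

We parametrize the mass by $\rho=s^{n-1}$, with $s>s_0:=(\theta\MM)^{1/(n-1)}$. Note that $sc_\theta=\beta_0s/s_0>n$. Set
$$
J_s(v):=s\Big(D(v)+\int_Mfv\Big)-\log\int_Me^{s(v-h)},\qquad \mu_{s,v}:=\frac{e^{s(v-h)}}{\int_Me^{s(v-h)}}.
$$
Both are unchanged if a constant is added to $v$. Below, $I$ denotes a compact interval in $(s_0,\infty)$, and all constants are uniform for $s\in I$.

\begin{lemma}\label{lem_func}
The functional $J_s$ is of class $C^1$, weakly lower semicontinuous, and bounded on bounded sets. If $s_j\to s$, $v_j\rightharpoonup v$ and $J_{s_j}'(v_j)\to0$, then $J_s'(v)=0$. If $J'_s(v)=0$, then $u=\log(\rho\mu_{s,v})$ solves \eqref{eq} and satisfies \eqref{decay}.
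\end{lemma}

\begin{proof}
Summing the Poincar\'e inequality over dyadic balls, we obtain for $R\ge1$ and $z\in W^{1,n}_{loc}$ with $\int fz=0$
\begin{equation}\label{chain}
|z_{B_R}|\le C\int_{B_R}\frac{|\nabla z|}{(1+r)^{n-1}}\le C(1+\log R)^{\frac{n-1}n}\|\nabla z\|_{L^n(B_R)}.
\end{equation}
By \eqref{PT} it follows that, for each $q$, $\fint_{B_R}e^{q|v|}\le R^{o(1)}$ as $R\to\infty$, uniformly on bounded subsets of $X$. Therefore, uniformly for $v$ and $\varphi$ in bounded sets,
$$
\int_{B_R\setminus B_{R/2}}(1+|\varphi|)e^{s(v-h)}\le R^{n-sc_\theta+o(1)}.
$$
Together with Rellich's theorem, this shows that $\log\int e^{s(v-h)}$ is of class $C^1$, and that it and its differential converge strongly when $s_j\to s$ and $v_j\rightharpoonup v$. The first assertion follows. In the second, $D'(v_j)$ converges strongly, and its limit is $D'(v)$ by convexity.

Let $J_s'(v)=0$. Using $\Delta_nh=f$ we find $-\Delta_n(v-h)=\mu_{s,v}$ when tested with invariant functions, hence with all test functions by symmetry. Thus $u$ solves \eqref{eq} and has mass $\rho$; it is locally bounded by \eqref{moser}. Put $\beta=sc_\theta$, $R=r(x)$ and $B=B_{R/2}(x)$. By the above,
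$$
\fint_B|u+\beta\log R|=o(\log R),\qquad R^{2n}\fint_Be^{2u}\le R^{2(n-\beta)+o(1)}\to0.
$$
Applying \eqref{moser} to $\pm(u+\beta\log R)$ we get \eqref{decay}.
\end{proof}

The next estimate shows that, for every mass above $\theta\MM$, the functional is coercive as long as the density stays bounded.

\begin{proposition}\label{prop_key}
There is $\eta_0>0$ such that, for every $K>0$, $s\in I$ and $v\in X_0$,
$$
\sup_M\mu_{s,v}\le K\quad\Longrightarrow\quad J_s(v)\ge\eta_0D(v)-C_K.
$$
\end{proposition}

\begin{proof}
Normalize $\int fv=0$, and write $\phi=v-h$, $Z=\int e^{s\phi}$ and $D=D(v)$. Fix a small $\eta>0$. For the radius $R\geq1$ chosen in Step 1, we denote by $\Err$ any quantity of the form
$$
C\eta\,(D+\log R)+C_{\eta,K}.
$$
Here and below, $C$ is independent of $\eta$ and $K$.

\smallskip
\emph{Step 1: choice of an annulus and of a level.} Let $A_1=B_1$, and $A_R=B_R\setminus B_{R/2}$ for $R=2^j$, $j\ge1$. Since $\sum_j2^{-j\eta/2}<\infty$, there is such an $R\geq1$ with
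$$
Z_R:=\int_{A_R}e^{s\phi}=\int_\RR se^{st}\,|A_R\cap\{\phi>t\}|\,dt\ge c_\eta R^{-\eta/2}Z.
$$
The levels with $e^{st}\ge KZ$ contribute nothing to this integral, and those with $e^{st}\le Z_R/(2\omega_nR^n)$ contribute at most $Z_R/2$. The remaining levels form an interval of length at most $C_{\eta,K}(1+\log R)$. So there is a level $t$, with $e^{st}\le KZ$, such that $V:=|A_R\cap\{\phi>t\}|$ satisfies $e^{st}V\ge c_{\eta,K}R^{-\eta}Z$. Consequently
\begin{equation}\label{k1}
\log Z\le st+\log V+\Err,\qquad -\log V\le\Err.
\end{equation}

\emph{Step 2: the cost of reaching distance $R$.} Put $a=\phi_{B_{8R}}$ and $\Lambda=\int_{B_{8R}}|\nabla\phi|^n$. Lemma \ref{lem_h} gives $\int_{B_{8R}}|\nabla h|^n\le C(1+\log R)$, and hence $\Lambda\le C(D+1+\log R)$. Let $0\le\psi\le1$ be a cut-off, equal to $1$ on $B_{4R}$ and supported in $B_{8R}$, with $|\nabla\psi|\le C/R$. Let $z$ be locally Lipschitz with $\int fz=0$. Testing $\Delta_nh=f$ with $\psi(z-z_{B_{8R}})$, and using $|\nabla h|\le C/R$ on the support of $\nabla\psi$, we get
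\begin{equation}\label{flux}
\Big|\int\psi|\nabla h|^{n-2}\langle\nabla h,\nabla z\rangle-z_{B_{8R}}\Big|\le C\fint_{B_{8R}}|z-z_{B_{8R}}|\le C\|\nabla z\|_{L^n(B_{8R})}.
\end{equation}
Now
$$
0\le b(\nabla v)=\frac1n|\nabla\phi|^n+|\nabla h|^{n-2}\langle\nabla h,\nabla\phi\rangle+\frac{n-1}n|\nabla h|^n.
$$
Multiply by $\psi$, integrate, and use \eqref{flux} with $z=\phi$ and with $z=h$. Since $h_{B_{8R}}=(c_\theta+o(1))\log R$, we obtain
\begin{equation}\label{k2}
D\ge\frac1n\int_{B_{4R}}|\nabla\phi|^n+a+\frac{n-1}nc_\theta\log R-\Err.
\end{equation}

\emph{Step 3: the gain from concentration.} Let $a'=a+\Lambda^{1/n}/\eta$, so that $a'\le a+\Err$. Let $0\le\chi\le1$ be a function of $r$, equal to $1$ on $A_R$, with $|\nabla\chi|\le C/R$ and support in $B_{2R}\setminus B_{R/4}$ (in $B_2$ if $R=1$). Set $w=\chi(\phi-a')_+$. Since $(a'-a)^n(\phi-a')_+^n\le|\phi-a|^{2n}$, inequality \eqref{PT} gives $\fint_{B_{8R}}(\phi-a')_+^n\le C\eta^n\Lambda$. Therefore
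\begin{equation}\label{k3}
\int|\nabla w|^n\le\int_{B_{4R}}|\nabla\phi|^n+C\eta\Lambda.
\end{equation}
If $t>a'$, then $|\{w>t-a'\}|\ge V$. We apply \eqref{isocap} with $\lambda=1$, taking $\vartheta(z)=\theta_1$ if $z\le R^\varepsilon$ and $R\ge R_0$, and $\vartheta(z)=\theta$ otherwise. This is allowed by Lemma \ref{lem_ann}. With $\gamma=(c_\theta-c_{\theta_1})/\beta_0>0$ we get
\begin{equation}\label{k4}
t\le a'+\frac1n\int|\nabla w|^n+\frac{c_\theta}{\beta_0}\log\frac{R^n}V-\gamma\log_+\frac{R^\varepsilon}V+\Err.
\end{equation}
For $R<R_0$ the term containing $\gamma$ is absorbed in $\Err$, by \eqref{k1}. The estimate also holds if $t\le a'$, since the last integral in \eqref{isocap}, taken from $V$ to $\omega_n(2R)^n$, is nonnegative.

Since $n/\beta_0=(n-1)/n$, the terms in $c_\theta\log R$ cancel when we combine \eqref{k2}, \eqref{k3} and \eqref{k4}. Inserting the result into \eqref{k1},
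$$
\log Z\le sD-\Big(\frac s{s_0}-1\Big)\log V-s\gamma\log_+\frac{R^\varepsilon}V+\Err.
$$
We have $\log V\ge-\Err$ and $\log V+\log_+(R^\varepsilon/V)\ge\varepsilon\log R$. So, with $\gamma'=\varepsilon\min_{s\in I}\min\{s/s_0-1,s\gamma\}>0$,
\begin{equation}\label{k5}
\log Z\le sD-\gamma'\log R+\Err.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{chain} and Young's inequality, $|a|\le D/4+C(1+\log R)$. Apply \eqref{isocap} to $w$ again, now with $\vartheta=\theta$ and a fixed $\lambda$ so large that $\frac1{n\lambda}\int|\nabla w|^n\le\frac14(D+1+\log R)$. Together with \eqref{k1} and $V\le\omega_nR^n$, this gives
\begin{equation}\label{k6}
\log Z\le\frac s2D+C_1\log R+\Err,
\end{equation}
with $C_1$ independent of $\eta$ and $K$. Fix $\tau\in(0,1/2)$ with $\tau C_1\le\gamma'/4$. Adding $(1-\tau)$ times \eqref{k5} to $\tau$ times \eqref{k6},
$$
\log Z\le\Big(1-\frac\tau2\Big)sD-\frac{\gamma'}4\log R+C\eta(D+\log R)+C_{\eta,K}.
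$$
The claim follows by choosing $\eta$ small.
\end{proof}

A general density splits into a bounded part and a peak of small volume. We write $\mathcal E(W):=\frac1n\int|\nabla W|^n$.

\begin{lemma}\label{lem_split}
Let $V_0>0$, $s\in I$, $\rho=s^{n-1}$ and $v\in X_0$. There exist a Lipschitz function $W\ge0$ with compact support and $|\{W>0\}|\le V_0$, a probability density $\mu_1$, and numbers $y,D_1\ge0$, such that
\begin{gather}
J_s(v)\ge\eta_0D_1+\frac{\mathcal E(W)}\rho-y-C_{V_0},\qquad D(v)\le D_1+s^{-n}\mathcal E(W),\label{s1}\\
\mu_{s,v}\le e^{-y}\big(\mu_1+V_0^{-1}e^W\mathbf 1_{\{W>0\}}\big).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
The function $\phi=v-h$ is continuous and tends to $-\infty$. Choose $a$ with $|\{\phi>a\}|\le V_0\le|\{\phi\ge a\}|$, and put
$$
w=(\phi-a)_+,\quad W=sw,\quad v_1=v-w,\quad\mu_1=\mu_{s,v_1},\quad D_1=D(v_1).
$$
Then $v_1-h=\min\{\phi,a\}$, so $Z_1:=\int e^{s(v_1-h)}\ge V_0e^{sa}$. This gives $\mu_1\le1/V_0$, and \eqref{s2} with $e^y=Z_1^{-1}\int e^{s\phi}$. Moreover
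$$
D(v)-D_1=\int\Big(\frac1n|\nabla w|^n+|\nabla h|^{n-2}\langle\nabla h,\nabla w\rangle\Big)=\mathcal E(w)-\int fw.
$$
Hence $J_s(v)=J_s(v_1)+\mathcal E(W)/\rho-y$, and \eqref{s1} follows from Proposition \ref{prop_key} applied to $v_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
We know from Lemma \ref{lem_ann} that $\theta_0>\theta$. Choose $\vartheta<\theta_0$ and $\lambda$ with $\rho<\lambda<\vartheta\MM$. By Lemma \ref{lem_small} with $U=M$, there is $V_0>0$ such that all bounded sets of volume at most $V_0$ have $(P_\vartheta)$. Integrating \eqref{s2} and using \eqref{MT} we get $y\le\mathcal E(W)/\lambda+C$. Then \eqref{s1} gives the Onofri-type inequality
\begin{equation}\label{onofri}
J_s(v)\ge\eta_1D(v)-C,\qquad\eta_1>0,
\end{equation}
for $v\in X_0$, and by density for $v\in X$. By Lemma \ref{lem_func}, $J_s$ has a minimizer, and this provides the required solution.
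\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_H}]
(a) If \eqref{H} fails, there are $x_j\to\infty$ with $\Theta(x_j,r_j^{1/j})\le\theta+1/j$, where $r_j=r(x_j)$. Then $\Theta(x_j,Lr_j)\to\theta$ for every $L>0$. By the Cheeger--Colding almost volume cone theorem \cite{CC}, a limit of $(M,r_j^{-2}g)$ is a metric cone both about the limit of $o$ and about the limit of $x_j$. These points are at distance $1$, and a cone with two vertices contains a line.

(b) We may assume $\tau<2$. At the scale $r(x)^{\tau/2}$ the curvature near $x$ is bounded and the volume ratio is at least $\theta$. By \cite{CGT}, the injectivity radius at $x$ is at least $c\,r(x)^{\tau/2}$. Volume comparison gives $\Theta(x,r(x)^\varepsilon)\to1$ for every $\varepsilon<\tau/2$. The same argument at unit scale shows that bounded curvature implies a positive injectivity radius and $\theta_0=1$.

(c) Write $M=\RR^l\times N$, where $N$ contains no line. The asymptotic volume ratio of $N$ is $\theta\in(0,1)$. Under $\operatorname{Sec}\ge0$ the asymptotic cone contains a line only if the manifold does (see \cite{ABFP}). So (a) applies to $N$.
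\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The necessity of $\theta>0$ is \cite[Proposition 1.2]{CMR}, and no $\beta<\beta_0$ is possible by \cite[Theorem 1.1]{CMR}. For $\theta=1$ we have the bubbles. For $0<\theta<1$ we apply Proposition \ref{prop_H}(c) and Theorem \ref{teo1}.
\end{proof}

The next example shows that the interval in Theorem \ref{teo1} cannot be enlarged in general, and that \eqref{T} cannot be removed from Theorem \ref{teo2}.

\begin{example}\label{ex}
Let $g=dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, with $\psi$ smooth and concave, $\psi=r$ near $0$, and $\psi'=a\in(0,1)$ for large $r$, as in \cite[Lemma 3.2]{CMR}. We claim that $\mathcal S(M)=(\theta\MM,\MM)$. By \eqref{lower}, Theorem \ref{teo1} and Proposition \ref{prop_H}(b), it is enough to show that every finite mass $\rho$ is smaller than $\MM$.

In the coordinates $|x|=\exp\int dr/\psi$, equation \eqref{eq} becomes $-\Delta_nu=Ke^u$ in $\RR^n$, with $K=(\psi/|x|)^n$. We have $nK+x\cdot\nabla K=n\psi'K$, and $K$ is a multiple of $|x|^{n(a-1)}$ for large $|x|$. By Esposito's description of isolated singularities \cite{Esp2}, applied after an inversion, $|x|\nabla u+\gamma x/|x|\to0$ at infinity for some constant $\gamma$. The divergence theorem gives $\rho=\sigma\gamma^{n-1}$ and $\gamma>0$, and the Pohozaev identity gives
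$$
\frac{n-1}n\sigma\gamma^n=n\int_{\RR^n}\psi'Ke^u\,dx<n\rho.
$$
Hence $\gamma<\beta_0$, that is, $\rho<\MM$.
\end{example}

\section{Proof of Theorem \ref{teo2} and Corollary \ref{cor2}}\label{sec4}

In this section $M$ is as in Theorem \ref{teo2}. Thus $l=0$, $\theta_0=1$, and the injectivity radius is positive. Let $\mathcal C_{k,\delta}$ be the set of probability measures on $M$ which give mass at least $1-\delta$ to some union of $k$ balls of radius $\delta$, with the weak topology. We identify $\mu_{s,v}$ with the measure $\mu_{s,v}\,dV_g$.

\begin{lemma}\label{lem_conc}
Let $k\ge1$ and $s_j\to s>s_0$, with $s^{n-1}<(k+1)\MM$. If $J_{s_j}(v_j)$ is bounded above and $D(v_j)\to\infty$, then for each $\delta>0$ we have $\mu_{s_j,v_j}\in\mathcal C_{k,\delta}$ for all large $j$.
\end{lemma}

\begin{proof}
We show that, for each $\delta>0$, the mass outside $k$ suitable balls of radius $5\delta$ tends to zero. By density we may assume $v_j\in X_0$. Fix $\lambda<\MM$ and $\tau\in(0,1)$ with
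\begin{equation}\label{count}
(k+1)\lambda\,\frac{1-\tau}{1+\tau}>s^{n-1}.
\end{equation}
Apply Lemma \ref{lem_split} with a small $V_0$, and drop the index $j$. By \eqref{s1}, $y\to\infty$ and $\mathcal E(W)\le(s^{n-1}+o(1))y$.

Cover $M$ by balls $B$ of radius $\delta$ whose doubles $2B$ have bounded overlap, and put $\mathcal E_B=\frac1n\int_{2B}|\nabla W|^n$. For small $V_0$, the function $W$ vanishes on half of $2B$, so H\"older's inequality and \eqref{PT} give
$$
\delta^{-1}\|W\|_{L^n(2B)}\le C(V_0/\delta^n)^{\frac1{2n}}\|\nabla W\|_{L^n(2B)}.
$$
Hence, if $V_0$ is small enough, $\mathcal E(\chi W)\le(1+\tau)\mathcal E_B$ for a standard cut-off $\chi$ between $B$ and $2B$. Since $\theta_0=1$, Lemma \ref{lem_small} and \eqref{MT} apply to $\chi W$ and yield
$$
\int_{B\cap\{W>0\}}e^W\le C\,|2B\cap\{W>0\}|\,e^{(1+\tau)\mathcal E_B/\lambda}.
$$
Call $B$ \emph{good} if $(1+\tau)\mathcal E_B\le(1-\tau)\lambda y$. By \eqref{s2}, the union of the good balls has $\mu_{s_j,v_j}$-measure at most $e^{-y}+Ce^{-\tau y}$, which tends to zero. By \eqref{count}, for large $j$ no $k+1$ of the other balls have pairwise disjoint doubles. These balls are therefore contained in $k$ balls of radius $5\delta$.
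\end{proof}

\begin{proposition}\label{prop_cpt}
Let $s_j\to s>s_0$, with $\rho=s^{n-1}\notin\MM\mathbb N$. If $J'_{s_j}(v_j)=0$ and $J_{s_j}(v_j)$ is bounded above, then $v_j$ is bounded in $X$.
\end{proposition}

\begin{proof}
Suppose that $D(v_j)\to\infty$ along a subsequence, and let $u_j$ be the solutions given by Lemma \ref{lem_func}. Since $u_j\to-\infty$ at infinity, we can test \eqref{eq} with truncations of $u_j$; so \eqref{Q} holds uniformly in $j$. By Lemma \ref{lem_conc},
\begin{equation}\label{noresid}
\int_{\{u_j\le A\}}e^{u_j}\to0\qquad\text{for every }A\in\RR.
\end{equation}
In particular $\max u_j\to\infty$. We pass to subsequences freely.

\smallskip
\emph{Selection of the bubbles.} Suppose that points $x_j^1,\dots,x_j^m$ have been chosen, where $m\ge0$, and let $d_j(x)=\min\{1,d(x,x_j^1),\dots,d(x,x_j^m)\}$. If $\max d_j^ne^{u_j}\to\infty$, let $x_j^{m+1}$ be a maximum point, and put $\ell_j^{m+1}=\exp(-u_j(x_j^{m+1})/n)$. Then $d_j(x_j^{m+1})/\ell_j^{m+1}\to\infty$, and in particular $\ell_j^{m+1}\to0$.

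The function $u_j+n\log\ell_j^{m+1}$ vanishes at $x_j^{m+1}$, and is at most $n\log2$ within distance $d_j(x_j^{m+1})/2$ of this point. After dilation by $1/\ell_j^{m+1}$, the metrics converge in harmonic coordinates to the Euclidean one, in $C^1_{loc}$. By Lemma \ref{lem_har} and \cite{DiB,Tol}, the rescaled functions converge in $C^1_{loc}$ to a finite-mass solution on $\RR^n$. Its mass is $\MM$ by \cite{Esp}.

For $i\le m$ we also have $d(x_j^{m+1},x_j^i)/\ell_j^i\to\infty$, since otherwise the convergence around $x_j^i$ would bound $d_j^ne^{u_j}$ at $x_j^{m+1}$. Thus, for each $K$, the balls $B_{K\ell_j^i}(x_j^i)$ are pairwise disjoint for large $j$. As the total mass is bounded, the process stops at some $m\ge1$, and then
\begin{equation}\label{select}
d_j^ne^{u_j}\le C\qquad\text{in }M.
\end{equation}

\emph{There is no other mass.} Fix $\beta_1\in(n,\beta_0)$, and fix $K$ so large that each ball $B_{K\ell_j^i}(x_j^i)$ carries mass at least $\sigma\beta_1^{n-1}$ for large $j$. Let $x$ be a point with $L:=d_j(x)=d(x,x_j^i)<1$ and $L\ge2K\ell$, where $\ell=\ell_j^i$. By \eqref{cap},
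$$
\inf_{B_L(x_j^i)}u_j\le-n\log\ell-\beta_1\log\frac L{K\ell}+C.
$$
By \eqref{select}, $e^{u_j}\le CL^{-n}$ in $B_{L/8}(x)$, so Lemma \ref{lem_har} gives $u_j(x)\le\inf_{B_L(x_j^i)}u_j+C$. Therefore
$$
e^{u_j(x)}\le C\,\ell^{\beta_1-n}\,d(x,x_j^i)^{-\beta_1}.
$$
For $K'\ge2K$, the mass of $\{d_j<1\}\setminus\bigcup_iB_{K'\ell_j^i}(x_j^i)$ is thus at most $C(K')^{n-\beta_1}$. The mass of $\{d_j=1\}$ tends to zero by \eqref{select} and \eqref{noresid}. Letting $j\to\infty$ and then $K'\to\infty$ we obtain $\rho=m\MM$, a contradiction.
\end{proof}

For a compact space $Q$, let $\mathcal B_k(Q)$ be the space of probability measures on $Q$ with at most $k$ points in their support.

\begin{proof}[Proof of Theorem \ref{teo2}]
By \eqref{lower} and Theorem \ref{teo1}, it remains to consider $\rho=s_*^{n-1}\in(k\MM,(k+1)\MM)$ with $k\ge1$. By Lemma \ref{lem_top}, there are a compact set $Q\subset M$ and $\delta>0$ such that the inclusion $\mathcal B_k(Q)\subset\mathcal C_{k,\delta}$ is not null-homotopic. Let $I$ be a small closed interval centred at $s_*$. By Lemma \ref{lem_conc}, and since $J_s$ is bounded on bounded sets, there is $L>0$ such that
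\begin{equation}\label{low}
s\in I,\quad J_s(v)\le-L\quad\Longrightarrow\quad\mu_{s,v}\in\mathcal C_{k,\delta}.
\end{equation}

\emph{Step 1: test functions.} For $\lambda>1$, $x\in Q$ and $\nu\in\mathcal B_k(Q)$ define
$$
W_x=\beta_0\min\Big\{\log\lambda,\ \log_+\frac1{d(\cdot,x)}\Big\},\qquad W_\nu=\log\int e^{W_x}\,d\nu(x),\qquad\Phi(\nu)=\frac{W_\nu}{s_*}.
$$
The map $\Phi:\mathcal B_k(Q)\to X$ is continuous, and all $W_\nu$ are supported in a fixed compact set. The gradient of $W_\nu$ is pointwise a convex combination of at most $k$ gradients $\nabla W_x$. By Bishop's inequality, $\int|\nabla W_\nu|^n\le k\sigma\beta_0^n\log\lambda$. Also $\int fW_\nu\le C$, and $W_\nu\ge W_x-\log k$ for some atom $x$ of $\nu$. Hence, as $\lambda\to\infty$,
$$
J_s(\Phi(\nu))\le\Big[\frac s{s_*}\,\frac{k\MM}\rho\,\frac{\beta_0}n-\Big(\frac s{s_*}\beta_0-n\Big)+o(1)\Big]\log\lambda.
$$
Since $\beta_0-n=\beta_0/n$ and $\rho>k\MM$, the right-hand side tends to $-\infty$ uniformly for $s\in I$, if $I$ is small. Moreover, $W_\nu$ stays bounded away from the atoms of $\nu$, while $\int e^{s(\Phi(\nu)-h)}\to\infty$. We may therefore fix $\lambda$ so that, for all $s\in I$ and all $\nu$, we have $J_s(\Phi(\nu))\le-L-1$ and $\mu_{s,\Phi(\nu)}$ gives mass at least $1-\delta$ to the $\delta$-neighbourhood of the support of $\nu$.

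The segment from $\nu$ to $\mu_{s,\Phi(\nu)}$ then lies in $\mathcal C_{k,\delta}$. So the map $\nu\mapsto\mu_{s,\Phi(\nu)}$ is not null-homotopic in $\mathcal C_{k,\delta}$. Let $\Gamma$ be the set of continuous maps from the cone over $\mathcal B_k(Q)$ into $X$ which extend $\Phi$. By \eqref{low},
\begin{equation}\label{link}
\max J_s\circ\gamma>-L\ge1+\max J_s\circ\Phi\qquad\text{for all }\gamma\in\Gamma,\ s\in I.
\end{equation}

\emph{Step 2: monotonicity.} Fix $s_1$ with $s_1^{n-1}\in(\theta\MM,\MM)$. By \eqref{onofri}, $J_{s_1}+C_1\ge\eta_1D$ for some $C_1$. Put
$$
G_s:=\frac{J_s+C_1}{s-s_1},\qquad c(s):=\inf_{\gamma\in\Gamma}\max G_s\circ\gamma.
$$
The function $s\mapsto J_s(v)$ is concave by H\"older's inequality, so $(J_s-J_{s_1})/(s-s_1)$ is nonincreasing in $s$. It follows that, for $s'<s$ in $I$ and some $\eta_2>0$,
\begin{equation}\label{mono}
G_{s'}-G_s\ge\Big(\frac1{s'-s_1}-\frac1{s-s_1}\Big)(J_{s_1}+C_1)\ge\eta_2(s-s')D.
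\end{equation}
Thus $c$ is nonincreasing on $I$, and it is bounded by \eqref{link}.

Let $s$ be an interior point of $I$ at which $c$ is differentiable. For small $\epsilon>0$, choose $\gamma_\epsilon\in\Gamma$ with
$$
\max G_{s-\epsilon}\circ\gamma_\epsilon\le c(s-\epsilon)+\epsilon\le c(s)+C\epsilon.
$$
By \eqref{mono}, $G_s\le c(s)+C\epsilon$ on the image of $\gamma_\epsilon$. At the points of this image where $G_s\ge c(s)-\epsilon$, we also get $D\le K$, with $K$ independent of $\epsilon$.

Suppose that $G_s$ has no bounded Palais--Smale sequence at the level $c(s)$. By the deformation lemma \cite[Lemma 2.3]{Wil}, for some $\epsilon_1>0$ there is a deformation of $X$ which does not increase $G_s$ and which maps $\{D\le K,\ G_s\le c(s)+\epsilon_1\}$ into $\{G_s\le c(s)-\epsilon_1\}$. By \eqref{link} we can require that it fix the image of $\Phi$. For small $\epsilon$ it turns $\gamma_\epsilon$ into an element of $\Gamma$ on which $G_s\le c(s)-\epsilon$, which is impossible. Hence a bounded Palais--Smale sequence exists, and Lemma \ref{lem_func} gives a critical point $v$ of $J_s$ with $G_s(v)\le c(s)$.

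\smallskip
\emph{Step 3: conclusion.} Take points of differentiability $s_j\to s_*$ and the corresponding critical points $v_j$. The values $J_{s_j}(v_j)$ are bounded above, so $v_j$ is bounded by Proposition \ref{prop_cpt}. By Lemma \ref{lem_func}, a weak limit is a critical point of $J_{s_*}$, and it yields a solution satisfying \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $\theta=1$, then $M=\RR^4$ and \cite{Esp} applies. Let $\theta<1$. By Cheeger--Naber \cite{CN}, $M$ has quadratic curvature decay and is the interior of a compact manifold with boundary $\mathbb S^3/G$, where $|G|=1/\theta>1$. So the curvature is bounded and \eqref{H} holds. If $M$ had the integral homology of a point, then $\mathbb S^3/G$ would be a homology sphere, hence the Poincar\'e sphere. By Rokhlin's theorem, the latter bounds no smooth acyclic four-manifold. Thus \eqref{T} holds, and Theorem \ref{teo2} applies.
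\end{proof}

\appendix

\section{A topological lemma}\label{app}

\begin{lemma}\label{lem_top}
Let $M$ be complete and connected, with bounded curvature and positive injectivity radius, and assume \eqref{T}. For every $k\ge1$ there are a compact set $Q\subset M$ and $\delta>0$ such that the inclusion $\mathcal B_k(Q)\subset\mathcal C_{k,\delta}$ is not null-homotopic.
\end{lemma}

\begin{proof}
Let $j$ and $p$ be as in \eqref{T}. Homology has coefficients in $\mathbb F=\mathbb Z_p$.

\smallskip
\emph{Step 1: reduction to a compact polyhedron.} Cover $M$ by convex balls of a fixed small radius, with bounded overlap. A Lipschitz partition of unity gives a uniformly continuous homotopy equivalence from $M$ to the nerve, which is a finite-dimensional, uniformly locally finite complex. A cocycle representing a nonzero class in $H^j(M)$ defines a simplicial map from the nerve to the standard simplicial set $K(\mathbb F,j)$. This set has one vertex and finitely many simplices in each dimension. We obtain a uniformly continuous map $\pi$ from $M$ to a compact connected polyhedron $Y\subset\RR^d$ which is nonzero on $H_j$. Choose a smooth compact connected domain $Q\subset M$ such that $\pi|_Q$ is nonzero on $H_j$.

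\smallskip
\emph{Step 2: a retraction.} The moments of order at most $2k$ define a continuous map from the probability measures on $Y$ to a Euclidean space. It embeds $\mathcal B_k(Y)$ as a compact semialgebraic set. Such a set is triangulable, hence a neighbourhood retract. So there is a retraction $\Pi$ onto $\mathcal B_k(Y)$, defined on a neighbourhood of $\mathcal B_k(Y)$ in the space of probability measures on $Y$. By uniform continuity, the push-forward $\pi_\#$ maps $\mathcal C_{k,\delta}$ into this neighbourhood if $\delta$ is small. Since $\Pi\circ\pi_\#=\pi_\#$ on $\mathcal B_k(Q)$, it suffices to show that $\pi_\#:\mathcal B_k(Q)\to\mathcal B_k(Y)$ is nonzero on reduced homology.

\smallskip
\emph{Step 3: homology of barycenters.} For a connected pointed polyhedron $P$, Kallel--Karoui \cite{KK} give a natural isomorphism
$$
\widetilde H_{i}(\mathcal B_k(P))\cong\widetilde H_{i+1}\big((\Sigma P)^{\wedge k}/\mathfrak S_k\big),
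$$
where $\Sigma$ is the suspension and $\mathfrak S_k$ the symmetric group. The right-hand side is the homology of $\operatorname{Sym}^kV(P)$, where $V(P)$ is the simplicial vector space of reduced chains of $\Sigma P$. By Dold's theorem \cite{Dold}, the functor $\operatorname{Sym}^k$ preserves homotopies of maps of simplicial vector spaces.

Chain complexes over a field split, and $\pi|_Q$ is nonzero on $H_j$. By the Dold--Kan correspondence there are therefore maps
$$
V(\mathbb S^j)\longrightarrow V(Q)\stackrel{\pi}{\longrightarrow}V(Y)\longrightarrow V(\mathbb S^j)
$$
whose composition is homotopic to the identity. Hence the identity of the reduced homology of $(\mathbb S^{j+1})^{\wedge k}/\mathfrak S_k$ factors through the map induced by $\pi_\#$. This space has a fundamental class in dimension $k(j+1)$: its singular set has codimension at least two, and its regular part is orientable over $\mathbb F$ because $p=2$ or $j+1$ is even. So the map induced by $\pi_\#$ is nonzero.
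\end{proof}

\end{document}
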